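\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[framemethod=tikz]{mdframed}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\pz}{\partial_z}
\newcommand{\pt}{\partial_t}
\newcommand{\gh}{\nabla_h}
\newcommand{\divh}{{\rm div}_h}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \,{\rm d}x}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On the unconditional stability and the inviscid limit of strongly stratified flows between no--slip plates}
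\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Leray--Hopf solutions of the three--dimensional Boussinesq system describing a stably stratified fluid between two no--slip plates. We show that, at any Reynolds number, a given laminar shear flow attracts all weak solutions once the Richardson number exceeds $C\,{\rm Re}^{19/4}$. We also show that Majda's layered model approximates the flow uniformly in the viscosity, boundary layers included, if the Froude number is below an explicit power of the viscosity. In this regime the inviscid limit holds on any finite time interval, with no assumption of analyticity, symmetry, or on the dissipation near the walls.
\end{abstract}

\section{Introduction}
\label{i}

Let an incompressible fluid, heated from above, fill the gap between two horizontal plates. All fields are periodic in the horizontal variable $x_h$, so that
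\[
x = (x_h,z) \in \Omega = \T^2 \times (0,1),
\]
where $\T^2$ is a fixed flat torus. The velocity $u = (u_h,u_3)$ and the scaled deviation $b$ of the buoyancy from its linear equilibrium profile obey the \emph{Boussinesq system}
\begin{align}
\pt u + u \cdot \nabla u + \nabla p &= \nu \Delta u + \frac{1}{\ep} b\, e_3 + F, \qquad {\rm div}\, u = 0, \label{i1} \\
\pt b + u \cdot \nabla b + \frac{1}{\ep} u_3 &= \kappa \Delta b. \label{i2}
\end{align}
Each plate is kept at a fixed temperature and moves with a constant horizontal velocity, possibly zero:
\begin{equation} \label{i3}
u|_{\partial \Omega} = u_B, \qquad b|_{\partial \Omega} = 0.
\end{equation}
Here $\ep$ is the Froude number, ${\rm Ri} = \ep^{-2}$ the bulk Richardson number, and ${\rm Re} = \nu^{-1} \geq 1$ the Reynolds number. The Prandtl number $\nu/\kappa$ is arbitrary but fixed, and we set $\mu = \min\{\nu,\kappa\}$.

\subsection{Layered flows and their stability}

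We call a vector field $U$ \emph{layered} if $U_3 = 0$ and $\divh U = 0$, and we identify it with its horizontal part. Letting $\ep \to 0$ in \eqref{i2} gives $u_3 = 0$. The formal limit of \eqref{i1} is therefore Majda's system \cite[Chapter 6]{Maj},
\begin{equation} \label{i4}
\pt U + U \cdot \gh U + \gh P = \nu \Delta U + F, \qquad \divh U = 0.
\end{equation}
Basari\'c, Bella, Feireisl, Oschmann, and Titi \cite{BBFOT} derived \eqref{i4} from the compressible Navier--Stokes--Fourier system between no--slip plates, for fixed viscosity and on bounded time intervals. For the Boussinesq system without boundaries, see Embid and Majda \cite{EM} and Charve \cite{Cha}, and Widmayer \cite{Wid} for the inviscid case.

Stability estimates for \eqref{i4} involve only the \emph{horizontal} gradient of $U$. In contrast, the energy of a perturbation $v = u - U$ in the full system is fed by the term
\begin{equation} \label{i5}
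- \intO{ v_3\, v_h \cdot \pz U },
\end{equation}
which does not contain $\ep$. Gr\"onwall's lemma then produces the factor $\exp(t \|\pz U\|_\infty)$. This is useless if $t \to \infty$, or if $\nu \to 0$ and $U$ has a boundary layer. We address the two corresponding problems.

\medskip

\noindent {\bf Unconditional stability of shear flows.} Any profile $U = U(z)$, together with $b = 0$, solves \eqref{i1}--\eqref{i3} for $F = -\nu U''$ and $u_B = U|_{\partial\Omega}$. The plane Couette and Poiseuille flows are examples. \emph{Given the Reynolds number, does a sufficiently strong stratification force every solution to become laminar?}

Simulations indicate that stratification does extinguish turbulence, see Deusebio, Caulfield, and Taylor \cite{DCT}. The criterion of Miles \cite{Mil} and Howard \cite{How}, however, concerns the linearized inviscid equations. The nonlinear result of Coti Zelati, Del Zotto, and Widmayer \cite{CDW} concerns perturbations of Couette flow that are small with $\nu$, in a domain without walls. For large perturbations the available tool is the energy method, see Joseph \cite{Jos}. It requires an upper bound on ${\rm Re}$ that does not improve with ${\rm Ri}$. Garaud, Gallet, and Bischoff \cite{GGB} obtained an improvement for the reduced model of small P\'eclet number. Fuentes, Goluskin, and Chernyshenko \cite{FGC} passed the energy threshold for the unstratified two--dimensional Couette flow, in a bounded range of ${\rm Re}$ and with computer assistance. We know of no earlier result of this kind for \eqref{i1}--\eqref{i3}. Theorem \ref{T1} answers the question affirmatively, for every Reynolds number and every $C^2$ profile.

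\medskip

\noindent {\bf Inviscid limit.} \emph{Do solutions satisfying the no--slip condition converge to an Euler flow as $\nu \to 0$?}

Without stratification this is a classical open problem, equivalent by Kato's theorem \cite{Kat} to the vanishing of the dissipation near the wall. Positive results need extra structure, such as analytic or Gevrey data \cite{SC,GMM}, anisotropic viscosity \cite{Mas}, or a tangential magnetic field \cite{LXY}. Boundary layers with Sobolev regularity may be unstable, see Grenier \cite{Gre}. Theorem \ref{T2} shows that a stratification growing like a power of ${\rm Re}$ makes the layers stable, uniformly in $\nu$. Corollary \ref{C1} deduces the inviscid limit. The direct use of Gr\"onwall's lemma in a layer of width $\sqrt{\nu}$ would require $\ep$ to be exponentially small in $\nu^{-1/2}$.

\subsection{The strategy of the proof}

We start from the scheme of \cite{BBFOT}. There, a weak solution is compared with a smooth layered flow by means of the relative energy, and the transport equation for the entropy is used to eliminate the vertical velocity. In our setting the role of the entropy is played by $b$. In \cite{BBFOT} the elimination takes place in the limit, with fixed test functions. We perform it for $\ep > 0$, testing \eqref{i2} with a linear expression of the solution itself. This shows that \eqref{i5} is a time derivative of a small quadratic form, up to terms involving only $\gh U$ and errors absorbed by the dissipation.

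The quadratic form is a regularized version of the pseudomomentum of internal waves, and the underlying cancellation is the non--acceleration principle of Eliassen and Palm \cite{EP}, see also Andrews and McIntyre \cite{AM}. The use of small correctors to remove fast oscillations goes back at least to Schochet \cite{Sch}. What is new here is a quantitative form of the cancellation, valid for weak solutions and up to a no--slip wall.

Weak solutions are introduced in Section \ref{W}, and smooth solutions of Majda's system in Section \ref{S}. The main results are stated in Section \ref{M}. Section \ref{F} contains the key identity, which is applied in Sections \ref{G} and \ref{V}. In Section \ref{E}, we use the maximum principle for the vorticity, another idea of \cite{BBFOT}, to bound the solutions of Majda's system independently of $\nu$.

\section{Weak solutions to the Boussinesq system}
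\label{W}

The symbol $\|\cdot\|$ denotes the norm in $L^2(\Omega)$. Let $\mathcal{V}$ be the space of solenoidal fields in $W^{1,2}_0(\Omega;\mathbb{R}^3)$, and $L^2_\sigma$ its closure in $L^2$. Let $U^\flat = U^\flat(z)$ be the affine function equal to $u_B$ on $\partial \Omega$. The force $F$ is always continuous.

\begin{Definition}[{\bf Weak solution}] \label{D1}
A pair $(u,b)$ is a weak solution of \eqref{i1}--\eqref{i3} with initial data $(u_0,b_0)$ if the following holds.
\begin{itemize}
\item {\bf Regularity.} With $v^\flat = u - U^\flat$,
\[
(v^\flat,b) \in C_{\rm weak}([0,\infty); L^2_\sigma \times L^2) \cap L^2_{\rm loc}([0,\infty); \mathcal{V} \times W^{1,2}_0), \qquad (u,b)(0) = (u_0,b_0).
\]
\item {\bf Equations.} The system \eqref{i1}, \eqref{i2} holds in the sense of distributions.
\item {\bf Energy inequality.} For $s = 0$ and a.a.\ $s > 0$, and for all $\tau > s$,
\begin{equation} \label{w1}
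\frac12 \Big[ \|v^\flat\|^2 + \|b\|^2 \Big]_s^\tau + \int_s^\tau \big( \nu \|\nabla v^\flat\|^2 + \kappa \|\nabla b\|^2 \big) \dt \leq \int_s^\tau \intO{ \big( F - u_3 \pz U^\flat \big) \cdot v^\flat } \dt .
\end{equation}
\end{itemize}
The times $s$ for which \eqref{w1} holds are called \emph{admissible}.
\end{Definition}

Such solutions exist for all data of finite energy, by the Galerkin method. Their uniqueness and regularity are not needed below.

\subsection{Relative energy inequality}

A \emph{reference pair} $(U,B)$ consists of a layered field and a scalar function, both $C^1$ in time and $C^2$ in space, with $U = u_B$ and $B = 0$ on $\partial \Omega$. The difference
\[
W = (v,\theta) = (u - U, b - B)
\]
vanishes on $\partial\Omega$ and satisfies
\begin{align}
\pt v + u \cdot \nabla v + v \cdot \nabla U + \nabla p &= \nu \Delta v + \frac{1}{\ep} \theta e_3 + f, \label{w2} \\
\pt \theta + u \cdot \nabla \theta + v \cdot \nabla B + \frac{1}{\ep} v_3 &= \kappa \Delta \theta + g, \label{w3}
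\end{align}
where
\begin{equation} \label{w4}
f = F - \pt U - U \cdot \nabla U + \nu \Delta U + \frac{1}{\ep} B e_3, \qquad g = - \pt B - U \cdot \nabla B + \kappa \Delta B .
\end{equation}
As usual, $\pt v \in L^{4/3}_{\rm loc}([0,\infty);\mathcal{V}')$ and $\pt \theta \in L^{4/3}_{\rm loc}([0,\infty);W^{-1,2})$. Combining \eqref{w1} with the equations tested by $(U - U^\flat,B)$, we get the \emph{relative energy inequality}
\begin{align}
\frac12 \Big[ \|W\|^2 \Big]_s^\tau + \mu \int_s^\tau \|\nabla W\|^2 \dt \leq{}& - \int_s^\tau \intO{ \big( v_3 v_h \cdot \pz U + \gh U : v_h \otimes v_h \big) } \dt \nonumber \\
&+ \int_s^\tau \intO{ \big( f \cdot v + g \theta - \theta\, v \cdot \nabla B \big) } \dt \label{w5}
\end{align}
for admissible $s$ and all $\tau > s$.

\section{Smooth solutions to Majda's system}
\label{S}

In this section the plates are at rest. We consider smooth layered fields $U_0$, $F$ that may depend on $\nu$ and vary on the vertical scale $\sqrt{\nu}$:
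\begin{equation} \label{s1}
\big| (\sqrt{\nu}\pz)^k \gh^j U_0 \big| + \big| \pt^m (\sqrt{\nu}\pz)^k \gh^j F \big| \leq C_{jkm} \quad \mbox{in } [0,T] \times \overline{\Omega}, \quad j,k,m \geq 0,
\end{equation}
with constants independent of $\nu$. This allows both boundary layers and internal shear layers, of arbitrary profile and amplitude. To ensure compatibility, we suppose that
\begin{equation} \label{s2}
\mbox{$U_0$ vanishes near $\partial\Omega$, and $F$ vanishes near $\{0\} \times \partial \Omega$.}
\end{equation}
The neighbourhoods in \eqref{s2} may depend on $\nu$.

\begin{mdframed}
\begin{Theorem}[{\bf Uniform bounds for Majda's system}] \label{T0}
Let $T > 0$, $0 < \nu \leq 1$, and let \eqref{s1}, \eqref{s2} hold. Then \eqref{i4}, with $U|_{\partial\Omega} = 0$ and $U(0) = U_0$, has a unique smooth solution on $[0,T]$. If $P$ has zero horizontal mean, then
\begin{equation} \label{s3}
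\big| \pt^m (\sqrt{\nu}\pz)^k \gh^j (U,P) \big| \leq C'_{jkm} \quad \mbox{for all } j,k,m \geq 0,
\end{equation}
where the constants depend only on $T$, the torus, and the constants in \eqref{s1}. Moreover, $\pz P = 0$ on $\partial\Omega$.
\end{Theorem}
\end{mdframed}

We give the proof in Section \ref{E}.

\section{Main results}
\label{M}

Our first result concerns the long--time behaviour.

\begin{mdframed}
\begin{Theorem}[{\bf Unconditional stability}] \label{T1}
Let $U \in C^2([0,1];\mathbb{R}^2)$, $F = -\nu U''$, and $u_B = U|_{\partial\Omega}$. There are $c, C > 0$, depending only on $\|U\|_{C^2}$, the torus, and the Prandtl number, such that the following holds for all $0 < \nu \leq 1$ and any weak solution. Set $W = (u - U,b)$.
\begin{itemize}
\item[{\rm (i)}] If $\ep \leq c\nu$ and $\ep \|W(0)\| \leq c \nu^{15/8}$, then
\[
\|W(t)\|^2 \leq 3 \|W(0)\|^2 e^{-\mu t} \quad \mbox{for all } t \geq 0.
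\]
\item[{\rm (ii)}] If
\begin{equation} \label{m1}
\ep \leq c \nu^{19/8},
\end{equation}
then, for {\bf arbitrary} initial data, there is $T_0 = T_0(\nu,\|W(0)\|)$ such that
\[
\|W(t)\|^2 \leq \frac{C}{\nu} e^{-\mu (t - T_0)} \quad \mbox{for all } t \geq T_0 .
\]
\end{itemize}
In both cases $\int_0^\infty \|\nabla W\|^2 \dt < \infty$.
\end{Theorem}
\end{mdframed}

Condition \eqref{m1} reads ${\rm Ri} \geq c^{-2}\, {\rm Re}^{19/4}$. Under this condition the laminar flow is the only steady or time--periodic weak solution, and the long--time average of the dissipation takes its laminar value. The energy $\|W\|^2$ need not be monotone. If $U$ is not constant and ${\rm Re}$ is large, there are data with $b_0 = 0$ for which \eqref{i5} exceeds the dissipation, whatever the value of $\ep$.

Our second result is a stability estimate that does not deteriorate as $\nu \to 0$.

\begin{mdframed}
\begin{Theorem}[{\bf Stability uniform in the viscosity}] \label{T2}
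Let $u_B = 0$, and let $U$ be the solution given by Theorem \ref{T0}. There are $c, C > 0$, depending only on $T$, the torus, the Prandtl number, and the constants in \eqref{s1}, such that the following holds for all $0 < \nu \leq 1$. If
\begin{equation} \label{m2}
\eta = \|u_0 - U_0\| + \|b_0\| + \frac{\ep}{\sqrt{\nu}} \qquad \mbox{satisfies} \qquad \ep \eta \leq c \nu^{35/16},
\end{equation}
then any weak solution with the data $(u_0,b_0)$ and the force $F$ obeys
\begin{equation} \label{m3}
\sup_{0 \leq t \leq T} \big( \|u - U\|^2 + \|b\|^2 \big) + \nu \int_0^T \big( \|\nabla (u - U)\|^2 + \|\nabla b\|^2 \big) \dt \leq C \eta^2 .
\end{equation}
\end{Theorem}
\end{mdframed}

To state the consequence for the inviscid limit, we fix once and for all
\[
d(z) = \min\{z, 1-z\}, \qquad \chi \in C^\infty([0,\infty);[0,1]), \quad \chi = 0 \mbox{ on } [0,\tfrac12], \quad \chi = 1 \mbox{ on } [1,\infty).
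\]
Let $U^E_0$ and $F$ be layered, smooth up to the boundary, and independent of $\nu$, with $F = 0$ near $\{0\} \times \partial\Omega$. The field $U^E_0$ need not vanish on the plates. Let $U^E$ be the global smooth solution of the two--dimensional Euler system with the parameter $z$,
\[
\pt U^E + U^E \cdot \gh U^E + \gh P^E = F, \qquad \divh U^E = 0, \qquad U^E(0) = U^E_0 .
\]

\begin{Corollary}[{\bf Inviscid limit}] \label{C1}
Let $T > 0$ be arbitrary, and let $(u^\nu,b^\nu)$ be weak solutions with $u_B = 0$, $\ep = \ep(\nu)$, and $\nu \to 0$.
\begin{itemize}
\item[{\rm (i)}] If $\ep = O(\nu^{35/16})$ and $(u^\nu_0,b^\nu_0) \to (U^E_0,0)$ in $L^2(\Omega)$, then
\begin{equation} \label{m4}
\sup_{0 \leq t \leq T} \big( \|u^\nu - U^E\|^2 + \|b^\nu\|^2 \big) + \nu \int_0^T \big( \|\nabla u^\nu\|^2 + \|\nabla b^\nu\|^2 \big) \dt \to 0 .
\end{equation}
\item[{\rm (ii)}] If $\ep = O(\nu^{3/2})$ and $\|u^\nu_0 - \chi(d/\sqrt{\nu}) U^E_0\| + \|b^\nu_0\| = O(\nu^{3/4})$, then the expression in \eqref{m4} is $O(\sqrt{\nu})$. Moreover, for every $L > 0$,
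\[
u^\nu(t,x_h,\sqrt{\nu} Z) \to U^P(t,x_h,Z) \quad \mbox{in } L^\infty(0,T;L^2(\T^2 \times (0,L))).
\]
Here $U^P$ is the unique layered solution with bounded derivatives of the boundary layer problem
\begin{equation} \label{m5}
\begin{gathered}
\pt U^P + U^P \cdot \gh U^P + \gh P^P = \partial_Z^2 U^P + F|_{z = 0}, \qquad Z > 0, \\
U^P|_{Z = 0} = 0, \qquad U^P|_{t = 0} = \chi(Z)\, U^E_0|_{z = 0},
\end{gathered}
\end{equation}
and $U^P \to U^E|_{z=0}$ in $L^2(\T^2)$ as $Z \to \infty$. The same holds at the upper plate.
\end{itemize}
\end{Corollary}

\begin{Remark}
We do not claim that the exponents are optimal. Scaling arguments and simulations suggest that layered viscous dynamics prevails as soon as the buoyancy Reynolds number $\ep^2/\nu$ is small, see Brethouwer et al.\ \cite{BBLC}. Our results do not cover this whole range, and they say nothing about lateral walls or unstratified fluids.
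\end{Remark}

\section{The vertical flux of momentum}
\label{F}

Fix a horizontal frequency $\Lambda$, a vertical length $\ell$, and a weight $\rho = \rho(z)$ with
\begin{equation} \label{f1}
\Lambda \geq 1, \qquad \Lambda \ell \leq 1, \qquad 1 \leq \rho \leq \frac{1}{\ell}.
\end{equation}
We use the following self--adjoint operators, which commute with each other:
\begin{itemize}
\item $\Pi$, the projection onto the horizontal Fourier modes $|k| \leq \Lambda$;
\item $S = (1 - \ell^2 \pz^2)^{-1}$, with homogeneous Dirichlet conditions at $z = 0,1$;
\item $\cQ = \gh \Delta_h^{-1} \divh$ and $\cH = I - \cQ$, the Helmholtz projections on $\T^2$.
\end{itemize}
The operators $\Pi$, $\cQ$, $\cH$ also commute with $\pz$ and with multiplication by $\rho$.

Let $(U,B)$ be a reference pair. Let $\varphi$ be a layered field with $\varphi|_{\partial\Omega} = 0$, of class $C^2$ jointly in time and space. We suppose that, for some $A \geq 1$,
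\begin{equation} \label{f2}
\begin{gathered}
|U| \leq A, \qquad |\nabla U| + |\nabla B| \leq A \rho, \\
|\varphi| + |\pt \varphi| \leq A, \qquad |\pz \varphi| + |\pt \pz \varphi| \leq A \rho, \qquad |\pz^2 \varphi| \leq A \rho / \ell .
\end{gathered}
\end{equation}
For $W = (v,\theta)$ as in Section \ref{W}, we put
\[
a = \Pi v, \qquad \beta = S \Pi \theta, \qquad N^2 = \|\nabla W\|^2 + \|\rho W\|^2,
\]
and we introduce the quadratic form
\begin{equation} \label{f3}
M = \intO{ \beta\, \cC }, \qquad \cC = \varphi \cdot \big( \pz \cQ a_h - \gh a_3 \big) - \pz \varphi \cdot \cH a_h .
\end{equation}
At times when $v$ is merely in $L^2$, the derivative $\pz$ is moved from $\cQ a_h$ to $\beta\varphi$.

\begin{Proposition}[{\bf Flux identity}] \label{P1}
Suppose that \eqref{f1}, \eqref{f2} hold and that $f$ in \eqref{w4} is a gradient. Then, for any weak solution, $M$ is locally absolutely continuous in time,
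\begin{equation} \label{f4}
|M| \leq C \ell^{-1} \|W\|^2,
\end{equation}
and
\begin{equation} \label{f5}
\ep \frac{{\rm d} M}{{\rm d} t} = \intO{ a_3 a_h \cdot \pz \varphi } + \intO{ \gh \varphi : \cQ a_h \otimes \cQ a_h } + \cR,
\end{equation}
where
\begin{equation} \label{f6}
|\cR| \leq C \left( \ell^2 \Lambda + \ep + \frac{\ep \nu}{\ell} + \frac{\ep \Lambda}{\sqrt{\ell}} \|W\| \right) N^2 + C \ep \|g\|^2 .
\end{equation}
The constant $C$ depends only on $A$, the torus, and the Prandtl number.
\end{Proposition}

The rest of this section contains the proof. The symbol $\lesssim$ hides constants with the same dependence as $C$.

\subsection{Test functions}

Expanding in a sine series in $z$, we obtain
\begin{align}
\|SY\| + \ell \|\pz SY\| + \ell^2 \|\pz^2 SY\| &\lesssim \|Y\|, \label{f7} \\
\|\pz SY\| + \ell \|\pz^2 SY\| + \ell^{-1} \|Y - SY\| &\lesssim \|\pz Y\| && \mbox{if } Y|_{\partial\Omega} = 0, \label{f8} \\
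\|Y - SY\| &\leq \ell^2 \|\pz^2 Y\| && \mbox{if } Y|_{\partial\Omega} = 0. \label{f9}
\end{align}
Since $\rho \leq 1/\ell$, we have $\|\rho \beta\| \leq \|\rho \Pi\theta\| + \ell^{-1} \|(1 - S) \Pi \theta\|$. Thus \eqref{f8} and \eqref{f2} give
\begin{equation} \label{f10}
\|\nabla \beta\| + \|\rho \beta\| + \ell \|\pz^2 \beta\| \lesssim N, \qquad \|\cC\| \lesssim N .
\end{equation}

The form $M$ has two representations,
\begin{equation} \label{f11}
M = \intO{ v \cdot \Psi } = \intO{ \theta\, \Theta },
\end{equation}
where
\[
\Psi = \Pi \Big( - \cQ \pz (\beta \varphi) - \cH (\beta \pz \varphi), \ \divh (\beta \varphi) \Big), \qquad \Theta = \Pi S \cC .
\]
The field $\Psi$ is solenoidal, because $\divh \cQ = \divh$ and $\divh \cH = 0$. It vanishes on $\partial \Omega$, because both $\beta$ and $\varphi$ do. Hence $\Psi \in \mathcal{V}$ and $\Theta \in W^{1,2}_0$ are admissible test functions in \eqref{w2} and \eqref{w3}.

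By \eqref{f2}, and as $\Psi_3 = \Pi(\varphi \cdot \gh \beta)$,
\[
\|\Psi\| \lesssim \|\nabla \beta\| + \|\rho \beta\| .
\]
In view of \eqref{f1} and \eqref{f7}, the right--hand side is $\lesssim \ell^{-1} \|\theta\|$. This proves \eqref{f4}. Next,
\[
\|\pz \Psi_h\| \lesssim \|\pz^2 \beta\| + \|\rho \pz \beta\| + \ell^{-1} \|\rho \beta\|, \qquad \|\pz \Psi_3\| \leq \Lambda \|\pz (\beta \varphi)\|, \qquad \|\gh \Psi\| \leq \Lambda \|\Psi\| .
\]
Using \eqref{f10} for $\Psi$, and \eqref{f7}, \eqref{f10} for $\Theta$, we arrive at
\begin{equation} \label{f12}
\|\Psi\| + \|\Theta\| \lesssim N, \qquad \|\nabla \Psi\| + \|\nabla \Theta\| \lesssim \ell^{-1} N .
\end{equation}
Finally, if $Y = \Pi Y$ vanishes on $\partial\Omega$, then
\[
\|Y\|_\infty \lesssim \Lambda \sup_z \|Y(\cdot,z)\|_{L^2(\T^2)} \lesssim \Lambda \|Y\|^{1/2} \|\pz Y\|^{1/2}.
\]
Consequently,
\begin{equation} \label{f13}
\|\Psi\|_\infty + \|\Theta\|_\infty \lesssim \Lambda \ell^{-1/2} N .
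\end{equation}

\subsection{Time derivative}

For fixed $\Lambda$ and $\ell$, the linear maps $\theta \mapsto \Psi$ and $v \mapsto \Theta$ are bounded from $L^2$ to $\mathcal{V}$ and from $L^2_\sigma$ to $W^{1,2}_0$, respectively, because $S$ gains two vertical derivatives. Write $M(t+h) - M(t)$ as the sum of the increments due to $v$, to $\theta$, and to $\varphi$. By \eqref{f11} and the boundedness of $W$ in $L^2$, it is bounded by a multiple of
\[
\int_t^{t+h} \big( \|\pt v\|_{\mathcal{V}'} + \|\pt \theta\|_{W^{-1,2}} + 1 \big) \dt' .
\]
Thus $M$ is absolutely continuous. The difference quotients of $v$ and $\theta$ converge strongly in $\mathcal{V}'$ and $W^{-1,2}$ for a.a.\ $t$, while $\Psi$ and $\Theta$ are weakly continuous in $W^{1,2}_0$. Therefore
\[
\frac{{\rm d} M}{{\rm d} t} = \langle \pt v, \Psi \rangle + \langle \pt \theta, \Theta \rangle + \intO{ \beta\, \dot{\cC} },
\]
where $\dot{\cC}$ is the expression $\cC$ with $\varphi$ replaced by $\pt \varphi$.

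We insert \eqref{w2}, \eqref{w3}. The pressure and $f$ drop out, and we get
\begin{equation} \label{f14}
\ep \frac{{\rm d} M}{{\rm d} t} = \intO{ \theta \Psi_3 } - \intO{ v_3 \Theta } + \ep (J_1 + J_2 + J_3),
\end{equation}
with
\begin{align*}
J_1 &= - \intO{ \big[ (v \cdot \nabla v) \cdot \Psi + (v \cdot \nabla \theta) \Theta \big] }, \\
J_2 &= - \intO{ \big[ \nu \nabla v : \nabla \Psi + \kappa \nabla \theta \cdot \nabla \Theta \big] }, \\
J_3 &= - \intO{ \big[ (U \cdot \nabla v + v \cdot \nabla U) \cdot \Psi + (U \cdot \nabla \theta + v \cdot \nabla B - g) \Theta - \beta \dot{\cC} \big] } .
\end{align*}
By \eqref{f2}, \eqref{f12}, and \eqref{f13},
\begin{equation} \label{f15}
|J_1| \lesssim \Lambda \ell^{-1/2} \|W\| N^2, \qquad |J_2| \lesssim \nu \ell^{-1} N^2, \qquad |J_3| \lesssim N^2 + \|g\|^2 .
\end{equation}

\subsection{The leading terms}

It remains to compute the first two integrals in \eqref{f14}. Since $\divh \varphi = 0$, we have $\intO{ Y \varphi \cdot \gh Y } = 0$ for any scalar $Y$. Applying this to $Y = \beta$ and $Y = \pz \beta$, and recalling that $\Pi \theta = \beta - \ell^2 \pz^2 \beta$, we find
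\[
\intO{ \theta \Psi_3 } = \intO{ (\beta - \ell^2 \pz^2 \beta)\, \varphi \cdot \gh \beta } = \ell^2 \intO{ \pz \beta \, \pz \varphi \cdot \gh \beta } .
\]
As $\|\rho \gh \beta\| \leq \Lambda \|\rho \beta\|$, it follows that
\begin{equation} \label{f16}
\left| \intO{ \theta \Psi_3 } \right| \lesssim \ell^2 \Lambda N^2 .
\end{equation}

Next, $\intO{ v_3 \Theta } = \intO{ (S a_3)\, \cC }$. Incompressibility gives $\pz^2 a_3 = - \divh \pz a_h$, so that $\|\pz^2 a_3\| \leq \Lambda \|\nabla v\|$. By \eqref{f9} and \eqref{f10},
\begin{equation} \label{f17}
\left| \intO{ v_3 \Theta } - \intO{ a_3 \cC } \right| \lesssim \ell^2 \Lambda N^2 .
\end{equation}
Write $\cQ a_h = \gh \psi$, whence $\pz a_3 = - \Delta_h \psi$. Integrating by parts, first in $z$ and then in $x_h$, we obtain
\begin{align}
- \intO{ a_3 \cC } &= - \intO{ a_3\, \varphi \cdot \pz \gh \psi } + \intO{ a_3\, \pz \varphi \cdot \cH a_h } \nonumber \\
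&= \intO{ a_3\, \pz \varphi \cdot (\gh \psi + \cH a_h) } - \intO{ \Delta_h \psi \, \varphi \cdot \gh \psi } \nonumber \\
&= \intO{ a_3 a_h \cdot \pz \varphi } + \intO{ \gh \varphi : \gh \psi \otimes \gh \psi } . \label{f18}
\end{align}
In the last step, the integral of $\varphi \cdot \gh |\gh \psi|^2$ vanished. Relations \eqref{f14}--\eqref{f18} yield \eqref{f5} and \eqref{f6}. Proposition \ref{P1} follows.

\section{Unconditional stability of shear flows}
\label{G}

In this section we prove Theorem \ref{T1}. We repeatedly use the inequality
\begin{equation} \label{g1}
\|Y\|_{L^2(\{d < h\})} \leq h \|\pz Y\|_{L^2(\{d < h\})} \quad \mbox{if } Y|_{\partial\Omega} = 0.
\end{equation}

\subsection{An absorbing ball independent of the Froude number}

We apply the background method of Hopf \cite{Hop}, see also Doering and Constantin \cite{DC}. For $0 < h < 1/4$, consider the reference pair $(U^h,0)$ with $U^h = (1 - \chi(d/h)) U$, and let $W^h = (v^h,b)$ be the corresponding difference. Then $f = \nu \pz^2 (U^h - U)$ and $g = 0$. The derivative $\pz U^h$ is supported in $\{d \leq h\}$ and bounded by $C/h$. Hence
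\[
\left| \intO{ v^h_3 v^h_h \cdot \pz U^h } \right| \leq C h \|\nabla v^h\|^2, \qquad \left| \intO{ f \cdot v^h } \right| \leq C \nu h^{-1/2} \|\nabla v^h\| .
\]
Choosing $h$ to be a small multiple of $\nu$, we deduce from \eqref{w5} that
\[
\Big[ \|W^h\|^2 \Big]_s^\tau + \mu \int_s^\tau \|\nabla W^h\|^2 \dt \leq C (\tau - s)
\]
for all admissible $s$. Poincar\'e's inequality and Gr\"onwall's lemma give $\|W^h(t)\|^2 \leq \|W^h(0)\|^2 e^{-\mu t} + C/\nu$. Since $U - U^h$ is bounded, there is $T_1 = T_1(\nu,\|W(0)\|)$ such that
\begin{equation} \label{g2}
\|W(t)\| \leq C_0 \nu^{-1/2} \quad \mbox{for all } t \geq T_1,
\end{equation}
where $C_0$ is independent of $\ep$, $\nu$, and the data.

\subsection{The modified energy}

We now use the reference pair $(U,0)$, for which $f = 0$ and $g = 0$. For $K \geq 4$ to be fixed below, we apply Proposition \ref{P1} with
\[
\Lambda = K \nu^{-1/2}, \qquad \ell = K^{-1} \nu^{3/4}, \qquad \rho = \frac{1}{\max\{d,\ell\}}, \qquad \varphi = \chi(d/\ell)\, U .
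\]
Conditions \eqref{f1}, \eqref{f2} hold with $A$ independent of $K$ and $\nu$. Hardy's inequality gives $N \lesssim \|\nabla W\|$. Set
\begin{equation} \label{g3}
\cE = \frac12 \|W\|^2 + \ep M .
\end{equation}
As $\gh U = \gh \varphi = 0$, the sum of \eqref{w5} and \eqref{f5} reads
\[
\big[ \cE \big]_s^\tau + \mu \int_s^\tau \|\nabla W\|^2 \dt \leq \int_s^\tau (I_1 + I_2 + \cR) \dt,
\]
where
\[
I_1 = \intO{ (a_3 a_h - v_3 v_h) \cdot U' }, \qquad I_2 = \intO{ a_3 a_h \cdot (\varphi - U)' } .
\]
In each horizontal plane $a$ is orthogonal to $v - a$, componentwise. Therefore
\[
|I_1| \lesssim \|v - a\|^2 \leq \Lambda^{-2} \|\nabla v\|^2 .
\]
The function $(\varphi - U)'$ is supported in $\{d \leq \ell\}$ and bounded by $C/\ell$. Both $a_3$ and $\pz a_3 = - \divh a_h$ vanish on $\partial \Omega$. Using \eqref{g1} twice for $a_3$ and once for $a_h$, we get
\[
|I_2| \lesssim \ell^{-1} \cdot \ell^2 \|\pz^2 a_3\| \cdot \ell \|\pz a_h\| \leq \ell^2 \Lambda \|\nabla v\|^2 .
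\]
Since $\ell^2 \Lambda = \nu/K$ and $\Lambda \ell^{-1/2} = K^{3/2} \nu^{-7/8}$, we conclude from \eqref{f6} that
\[
|I_1| + |I_2| + |\cR| \leq C \Big( \frac{\nu}{K} + K \ep + K^{3/2} \ep \nu^{-7/8} \|W\| \Big) \|\nabla W\|^2 .
\]

We fix $K$ so large that $C \nu / K \leq \mu/4$. Then we require $\ep \leq c\nu$, with $c$ so small that $CK\ep \leq \mu/4$ and, by \eqref{f4},
\begin{equation} \label{g4}
\frac14 \|W\|^2 \leq \cE \leq \frac34 \|W\|^2 .
\end{equation}
The outcome is
\begin{equation} \label{g5}
\cE(\tau) \leq \cE(s) - \int_s^\tau \Big( \frac{\mu}{2} - C_1 \ep \nu^{-7/8} \|W\| \Big) \|\nabla W\|^2 \dt .
\end{equation}

\subsection{Conclusion}

Set $R = \mu \nu^{7/8} / (8 C_1 \ep)$, which is a fixed multiple of $\nu^{15/8}/\ep$. Suppose that $\|W(s)\| \leq R$ at an admissible time $s$. Let $y(\tau)$ denote the right--hand side of \eqref{g5}. The function $y$ is continuous, $y(s) \leq \frac34 R^2$, and $\|W\|^2 \leq 4y$. As long as $y < R^2$, we have $\|W\| < 2R$, so the bracket in \eqref{g5} is at least $\mu/4$ and $y$ does not increase. It follows that $\|W\| < 2R$ on $[s,\infty)$, and
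\[
\cE(\tau) + \frac{\mu}{4} \int_{s'}^\tau \|\nabla W\|^2 \dt \leq \cE(s') \quad \mbox{for all admissible } s' \geq s \mbox{ and all } \tau > s' .
\]
In particular, $\|\nabla W\|^2$ is integrable on $(s,\infty)$. Poincar\'e's inequality gives $\|\nabla W\|^2 \geq \pi^2 \|W\|^2 \geq 4 \cE$. Thus $\cE(\tau) \leq \cE(s) e^{-\mu(\tau - s)}$ and, by \eqref{g4},
\[
\|W(\tau)\|^2 \leq 3 \|W(s)\|^2 e^{-\mu (\tau - s)} .
\]

The choice $s = 0$ gives (i). If \eqref{m1} holds with $c$ small, then $\ep \leq c\nu$ and $R \geq C_0 \nu^{-1/2}$. By \eqref{g2}, we may then take any admissible $s \in [T_1,T_1 + 1]$, which gives (ii) with $T_0 = T_1 + 1$. This completes the proof of Theorem \ref{T1}.

\section{The inviscid limit}
\label{V}

\subsection{Proof of Theorem \ref{T2}}

Condition \eqref{m2} implies $\ep^2 \leq c \nu^{43/16}$, and hence $\ep \leq \sqrt{c}\, \nu$. We take $c \leq 1$. We complete the solution $U$ of Majda's system by the hydrostatic buoyancy
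\[
B = \ep \pz P .
\]
By Theorem \ref{T0}, $(U,B)$ is a reference pair, $f = \nabla P$, and
\begin{equation} \label{v1}
|B| + |g| \lesssim \frac{\ep}{\sqrt{\nu}} \leq \eta, \qquad |\nabla B| \lesssim \frac{\ep}{\nu} \leq 1 .
\end{equation}
In particular, $\|W(0)\| \lesssim \eta$.

We apply Proposition \ref{P1} with
\[
\Lambda = K \nu^{-3/4}, \qquad \ell = K^{-1} \nu^{7/8}, \qquad \rho = \nu^{-1/2}, \qquad \varphi = U .
\]
By \eqref{s3} and \eqref{v1}, conditions \eqref{f1}, \eqref{f2} hold with $A$ independent of $K \geq 1$ and $\nu$. Note that
\[
\mu N^2 \leq \mu \|\nabla W\|^2 + \|W\|^2, \qquad \ell^2 \Lambda = \frac{\nu}{K}, \qquad \frac{\Lambda}{\sqrt{\ell}} = K^{3/2} \nu^{-19/16} .
\]
Define $\cE$ by \eqref{g3}, and add \eqref{w5} and \eqref{f5}. The terms containing $\gh U$ or $\nabla B$ are bounded by $C \|W\|^2$, uniformly in $\nu$. We obtain
\[
\big[ \cE \big]_0^\tau + \mu \int_0^\tau N^2 \dt \leq \int_0^\tau \Big( I + \cR + C \big( \|W\|^2 + \eta^2 \big) \Big) \dt,
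\]
where
\begin{align*}
I &= \intO{ (a_3 a_h - v_3 v_h) \cdot \pz U } \\
&= - \intO{ (1 - \Pi) v_3 \; (1 - \Pi) (v_h \cdot \pz U) } - \intO{ (1 - \Pi) v_h \cdot (1 - \Pi) (a_3 \pz U) } .
\end{align*}
We have $\|(1 - \Pi) Y\| \leq \Lambda^{-1} \|\gh Y\|$ and $|\pz U| + |\gh \pz U| \lesssim \nu^{-1/2}$. Therefore
\[
|I| \lesssim \Lambda^{-2} \nu^{-1/2} N^2 = K^{-2} \nu N^2 .
\]

As in Section \ref{G}, we first fix $K$ large and then take $c$ small. Then \eqref{g4} holds, and $\cE(\tau) \leq y(\tau)$ on $[0,T]$, where
\[
y(\tau) = \cE(0) + \int_0^\tau \Big[ C \big( \|W\|^2 + \eta^2 \big) - \Big( \frac{\mu}{2} - C_2 \ep \nu^{-19/16} \|W\| \Big) N^2 \Big] \dt .
\]
Set $R = \mu \nu^{19/16}/(8 C_2 \ep)$, a fixed multiple of $\nu^{35/16}/\ep$. As long as the continuous function $y$ stays below $R^2$, we have $\|W\|^2 \leq 4y < 4R^2$, and so
\[
y' + \frac{\mu}{4} N^2 \leq C (y + \eta^2), \qquad y(\tau) + \frac{\mu}{4} \int_0^\tau N^2 \dt \leq C_3 \eta^2 .
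\]
Here $C_3$ depends on $T$ but not on $\ep$, $\nu$, or $c$, and $y(0) \leq C_3 \eta^2$. If $c$ in \eqref{m2} is small enough, then $C_3 \eta^2 < R^2$, and the last bound holds on the whole of $[0,T]$. Since $b = \theta + B$ and $\|B\|^2 + \nu \|\nabla B\|^2 \lesssim \eta^2$ by \eqref{v1}, we obtain \eqref{m3}. This completes the proof of Theorem \ref{T2}.

\subsection{Proof of Corollary \ref{C1}}

Put $\chi_\nu = \chi(d/\sqrt{\nu})$. The data $\chi_\nu U^E_0$ and $F$ satisfy \eqref{s1}, \eqref{s2}. Let $U^\nu$ be the corresponding solution of Majda's system. The layered field $\widetilde{U} = \chi_\nu U^E$ has the same initial and boundary values. It solves \eqref{i4}, with the pressure $\chi_\nu P^E$, up to the error
\[
r = (\chi_\nu^2 - \chi_\nu)\, U^E \cdot \gh U^E + (\chi_\nu - 1) F - \nu \Delta \widetilde{U} .
\]
This error is $O(1)$ in $\{d \leq \sqrt{\nu}\}$ and $O(\nu)$ elsewhere, so $\|r\| \lesssim \nu^{1/4}$. Both fields are layered, hence $D = U^\nu - \widetilde{U}$ satisfies
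\[
\frac12 \frac{{\rm d}}{{\rm d} t} \|D\|^2 + \nu \|\nabla D\|^2 \leq \|\gh \widetilde{U}\|_\infty \|D\|^2 + \|r\| \|D\| .
\]
As $\|\widetilde{U} - U^E\|^2 + \nu \|\nabla \widetilde{U}\|^2 \lesssim \sqrt{\nu}$, Gr\"onwall's lemma yields
\begin{equation} \label{v2}
\sup_{0 \leq t \leq T} \|U^\nu - U^E\|^2 + \nu \int_0^T \|\nabla U^\nu\|^2 \dt \lesssim \sqrt{\nu} .
\end{equation}

We apply Theorem \ref{T2} with $U = U^\nu$. In case (i), $\eta \to 0$. In case (ii), $\eta = O(\nu^{3/4})$ and $\ep \eta = O(\nu^{9/4})$. In both cases $\ep\eta = o(\nu^{35/16})$, so \eqref{m2} holds for small $\nu$. Combining \eqref{m3} and \eqref{v2}, we get \eqref{m4} and the rate claimed in (ii).

It remains to identify the boundary layer in case (ii). In the variables $(x_h,Z)$, the $L^2$ norm of $u^\nu - U^\nu$ is $O(\nu^{-1/4} \eta) = O(\sqrt{\nu})$. By \eqref{s3}, the fields $U^\nu(t,x_h,\sqrt{\nu} Z)$ are bounded together with all their derivatives. Subsequences therefore converge locally uniformly to solutions of \eqref{m5} with bounded derivatives.

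Let $U_1$, $U_2$ be two such solutions of the differential equation in \eqref{m5}. The function $e(t,Z) = \|U_1 - U_2\|^2_{L^2(\T^2)}$ is bounded and satisfies
\[
\pt e - \partial_Z^2 e \leq C e .
\]
If the initial and boundary data agree, the maximum principle gives $e = 0$. Thus $U^P$ is unique and the whole family converges. If $U_1 = U^P$ and $U_2 = U^E|_{z=0}$, then $e(0,Z) = 0$ for $Z \geq 1$, and comparison gives $e \lesssim \exp((C+1)t - Z)$. Corollary \ref{C1} follows.

\section{Uniform bounds for Majda's system}
\label{E}

We finally prove Theorem \ref{T0}. Since $F$ is layered, system \eqref{i4} is equivalent to
\begin{equation} \label{e1}
\pt U - \nu \Delta U = F - \cH (U \cdot \gh U), \qquad P = - \Delta_h^{-1} \divh \divh (U \otimes U) .
\end{equation}
This is a semilinear parabolic system, and $\cH$ commutes with the Dirichlet Laplacian. The operator $\cH$ is local in $z$, so \eqref{s2} ensures the compatibility conditions of all orders. By the standard theory there is a unique local smooth solution, which can be continued as long as $U$ and $\gh U$ remain bounded. It is therefore enough to establish \eqref{s3} as an a priori estimate. Below, $|\cdot|_n$ denotes the norm in $W^{n,2}(\T^2)$ at a fixed height $z$, and $n \geq 3$ is an integer.

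\subsection{Maximum principle}

As observed in \cite{BBFOT}, the vorticity $\omega = \partial_1 U_2 - \partial_2 U_1$ solves a scalar Dirichlet problem with no stretching term:
\[
\pt \omega + U \cdot \gh \omega = \nu \Delta \omega + \partial_1 F_2 - \partial_2 F_1, \qquad \omega|_{\partial \Omega} = 0 .
\]
The maximum principle bounds $\|\omega\|_\infty$ independently of $\nu$.

\subsection{Tangential derivatives}

We estimate $U$ layer by layer, cf.\ Chemin and Zhang \cite{CZ}. Let $y(t,z) = |U|_n^2$. The pressure does no work in any horizontal plane. The usual commutator estimate thus gives
\[
\pt y - \nu \pz^2 y \leq C \big( 1 + \|\gh U(t,\cdot,z)\|_{L^\infty(\T^2)} \big) y + C .
\]
The logarithmic inequality of Beale, Kato, and Majda \cite{BKM}, in its version on $\T^2$, states that
\[
\|\gh U\|_{L^\infty(\T^2)} \leq C \big( 1 + \|\omega\|_{L^\infty(\T^2)} \big) \log (2 + |U|_3) .
\]
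Consequently,
\[
\pt y - \nu \pz^2 y \leq C (2 + y) \log (2 + y), \qquad y|_{z = 0,1} = 0 .
\]
Comparison with the associated ordinary differential equation, whose solutions are global, bounds $y$ on $[0,T]$ independently of $\nu$. In particular, the solution exists on $[0,T]$.

We proceed by induction on $m \geq 1$. The layered field $V = \pt^m U$ vanishes on $\partial\Omega$ and satisfies
\[
\pt V - \nu \Delta V + \cH \big( U \cdot \gh V + V \cdot \gh U \big) = \pt^m F - \sum_{i=1}^{m-1} \binom{m}{i} \cH \big( \pt^i U \cdot \gh \pt^{m-i} U \big) .
\]
By the induction hypothesis, the right--hand side is bounded in every norm $|\cdot|_n$. Hence
\[
\pt |V|_n^2 - \nu \pz^2 |V|_n^2 \leq C \big( 1 + |U|_{n+1} \big) |V|_n^2 + C .
\]
The initial value of $V$ is computed from \eqref{e1}, where vertical derivatives occur only through $\nu \pz^2$. It is bounded by \eqref{s1}. The maximum principle then bounds $|\pt^m U|_n$ for all $m$ and $n$, uniformly in $t$, $z$, and $\nu$.

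\subsection{Normal derivatives}

We rewrite \eqref{e1} as
\begin{equation} \label{e2}
(\sqrt{\nu} \pz)^2 U = \pt U - \nu \Delta_h U + \cH (U \cdot \gh U) - F .
\end{equation}
This bounds $(\sqrt{\nu}\pz)^2 \pt^m U$ in every norm $|\cdot|_n$. Interpolation on vertical intervals of length $\sqrt{\nu}$ gives the same for $\sqrt{\nu} \pz \pt^m U$. Applying $(\sqrt{\nu}\pz)^k \pt^m$ to \eqref{e2} and arguing by induction on $k$, we obtain \eqref{s3} for $U$.

The bounds for $P$ follow from the formula in \eqref{e1}. The same formula shows that $\pz P = 0$ on $\partial\Omega$, because $U \otimes U$ vanishes there to second order. This completes the proof of Theorem \ref{T0}.

\end{document}
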